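# A short correctness proof for the Cantone–Zarba tableau procedure, with or without urelements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stevens verified that the Cantone–Zarba tableau procedure decides multi-level syllogistic with singleton (MLSS), and extended the result to a typed calculus with urelements. We give one short, self-contained proof of both results. The model of an open saturated branch is defined by a single recursion equation. The proof needs no distinction between pure and impure witnesses, no structural lemma about witnesses, and no type preservation theorem. It also shows that the witness rule is needed only for non-variable terms and operands of Boolean operations.

## 1. Previous results and what is new

MLSS is the quantifier-free language of sets with $\in$, $=$, $\emptyset$, $\cup$, $\cap$, $\setminus$ and singletons. Ferro, Omodeo and Schwartz [7] proved it decidable, and Cantone, Omodeo and Policriti [4] proved it NP-complete. Tableau procedures were given by Cantone [3], Beckert and Hartmer [2], and Cantone and Zarba [6]; see also [5, Chapter 14].

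Stevens [8, 9] added a missing double negation rule to the calculus of [6]. He proved in Isabelle/HOL that the resulting procedure terminates and is sound and complete over the hereditarily finite sets. He also proved that a branch has at most $2f+16n^4$ formulas, where the input has $f$ subformulas and $n$ subterms. Finally, he proved completeness, for well-typed inputs, of a variant that never applies extensionality to urelements.

As far as I know, the proof of [6], as completed in [8, 9], is the simplest available for this procedure. It contains two substantial technical components.

1. **Pure witnesses.** The model is defined by cases. Most terms are interpreted by their members on the branch. Certain fresh variables, the *pure witnesses*, receive special values instead. One must therefore show that a pure witness never occurs in an equation or on the right of a positive membership literal. This is Lemma 2 of [6], a property of derivations. Its proof is omitted in [6], and [8, §5.1] refers to the formalisation for it.

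2. **Urelements.** For the typed calculus, the model is redefined and the arguments that use it are adjusted. One also proves that every rule preserves typing [8, §8].

**What is new.** The proof below removes both components. Let $S$ consist of the non-variable terms of the input and the operands of its Boolean operations. Group the terms of a branch into classes according to its equations. We interpret *every* term by its members on the branch, and add one private extra element, a *tag*, to each class that avoids $S$.

A tag supplements the members of a term, so tagged terms may have members and occur in equations. Lemma 2 is then unnecessary. Moreover, tagging depends on the syntactic role of a term, and not on how it entered the branch. Thus witnesses and urelements need no separate treatment.

The resulting theorem is also stronger. The witness rule may be restricted to any set of input terms containing $S$, and the typed theorem needs no well-typedness hypothesis.

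**Credit.** The other ingredients are standard. Realising an acyclic graph by sets is Mostowski's collapse, and its version with extra elements is the decoration of a labelled graph [1]. Using large auxiliary sets as markers is an old device of computable set theory (see [5, 7]), and it also appears in [6, 8]. The descent argument for disequalities, the Hintikka induction and the soundness argument follow the usual pattern of these works. The contribution is the placement of the tags. No result from the references is used in the proof.

## 2. The calculus and the theorem

### Syntax and semantics

Terms are built from infinitely many variables and $\emptyset$ by $a\cup b$, $a\cap b$, $a\setminus b$ and $\{a\}$. We allow several constants $\emptyset_k$ for the empty set, as the typed calculus does, and write $\emptyset$ for any of them. Formulas are built from atoms $s\in t$ and $s=t$ by $\neg,\wedge,\vee$. A *literal* is an atom or a negated atom, and $s,t$ are its *sides*.

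A *model* of a set of formulas is an assignment of sets to variables that makes all the formulas true. It is an *HF model* if all its values are hereditarily finite.

Fix an input formula $\varphi$. Let $F$ be its set of subformulas and $T$ its set of subterms, and put $f=|F|$ and $n=|T|\ge1$. Define

$$S=\{t\in T: t\text{ is not a variable}\}\ \cup\ \{a,b : a\cup b,\ a\cap b\text{ or }a\setminus b\text{ is in }T\}.$$

Fix also a set $A$ with $S\subseteq A\subseteq T$. It specifies where the witness rule may be used. The original calculus has $A=T$.

A *branch* is a finite set of formulas containing $\varphi$. It is *closed* if it contains one of the following, and *open* otherwise:

- a formula and its negation;
- a literal $s\in\emptyset$;
- a literal $s\ne s$;
- a cycle $t_0\in t_1,\ \dots,\ t_k\in t_0$ with $k\ge0$.

### Linear rules

A linear rule adds its conclusions to a branch that contains its premises. A rule that builds a term $a\cup b$, $a\cap b$, $a\setminus b$ or $\{a\}$ may be used only if that term is in $T$. The symbol $\Leftrightarrow$ abbreviates two rules.

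- **(P)** $p\wedge q\Rightarrow p,\,q$;  $\neg(p\vee q)\Rightarrow\neg p,\,\neg q$;  $\neg\neg p\Rightarrow p$;  $p\vee q,\,\neg p\Rightarrow q$;  $\neg(p\wedge q),\,p\Rightarrow\neg q$.
- **(Un)** $s\in a\Rightarrow s\in a\cup b$;  $s\in b\Rightarrow s\in a\cup b$;  $s\in a\cup b,\,s\notin a\Rightarrow s\in b$.
- **(Int)** $s\in a\cap b\Leftrightarrow s\in a,\,s\in b$.
- **(Diff)** $s\in a\setminus b\Leftrightarrow s\in a,\,s\notin b$.
- **(Sing)** $\Rightarrow a\in\{a\}$;  $s\in\{a\}\Rightarrow s=a$.
- **(Eq)** $a=b,\,\ell\Rightarrow\ell'$. Here $\ell$ is a literal, and $\ell'$ results from replacing each side of $\ell$ that is $a$ by $b$, or each side that is $b$ by $a$.
- **(Neq)** $v\in t,\,u\notin t\Rightarrow v\ne u$.

The calculus has the following further linear rules, called **(X)**. The completeness proof does not use them.

- $p\vee q,\,\neg q\Rightarrow p$;  $\neg(p\wedge q),\,q\Rightarrow\neg p$;  $s\notin\{a\}\Rightarrow s\ne a$.
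- $s\notin a\cup b\Leftrightarrow s\notin a,\,s\notin b$;  $s\in a\cup b,\,s\notin b\Rightarrow s\in a$.
- $s\notin a\Rightarrow s\notin a\cap b$;  $s\notin b\Rightarrow s\notin a\cap b$;  $s\notin a\cap b,\,s\in a\Rightarrow s\notin b$;  $s\notin a\cap b,\,s\in b\Rightarrow s\notin a$.
- $s\notin a\Rightarrow s\notin a\setminus b$;  $s\in b\Rightarrow s\notin a\setminus b$;  $s\notin a\setminus b,\,s\in a\Rightarrow s\in b$;  $s\notin a\setminus b,\,s\notin b\Rightarrow s\notin a$.

### Branching rules

**(Cut)** If neither $p$ nor $\neg p$ is in the branch $B$, split $B$ into $B\cup\{p\}$ and $B\cup\{\neg p\}$. This is allowed in three cases:

- $p\vee q$ or $\neg(p\wedge q)$ is in $B$;
- $p$ is $s\in a$, the literal $s\in a\cup b$ is in $B$, and $a\cup b$ is in $T$;
- $p$ is $s\in b$, the literal $s\in a$ is in $B$, and $a\cap b$ or $a\setminus b$ is in $T$.

Say that a term $u$ *separates* $s$ and $t$ if $B$ contains both $u\in s$ and $u\notin t$, or both $u\in t$ and $u\notin s$.

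**(Wit)** Suppose that $s\ne t$ is in $B$, that $s,t\in A$, and that no term separates $s$ and $t$. Choose a variable $x$ not occurring in $B$, and split $B$ into $B\cup\{x\in s,\,x\notin t\}$ and $B\cup\{x\in t,\,x\notin s\}$.

The tables in [8] abbreviate the calculus, omitting the rules for $\cap$ and $\setminus$ and the cut for $\neg(p\wedge q)$. I have restated these from memory of [6, 9]. The exact list (X) is immaterial: we use only that its rules preserve truth and property (5) below.

### The procedure

A branch is *saturated* if no linear rule adds a new formula and no branching rule applies. It is *derived* if it is reached from $\{\varphi\}$ by finitely many rule applications. Derived branches are called well-formed in [8].

The procedure $\mathrm{Refute}(B)$, called `mlss_proc_branch` in [8], is as follows.

1. If some linear rule adds a new formula, apply one such rule and recurse.
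2. Otherwise, if $B$ is closed, return *true*.
3. Otherwise, if some branching rule applies, apply one and return the conjunction of the results on the two new branches.
4. Otherwise return *false*.

**Theorem.** *Let $S\subseteq A\subseteq T$, and let $B$ be a derived branch.*

*(a) $|B|\le 2f+n^2(n+3)^2\le 2f+16n^4$.*

*(b) $\mathrm{Refute}(B)$ terminates, however the rules are chosen.*

*(c) If it returns true, then $B$ has no model. If it returns false, then $B$ has an HF model.*

*In particular, $\mathrm{Refute}(\{\varphi\})$ decides satisfiability, and $\varphi$ is unsatisfiable exactly when it has a tableau with all branches closed. This holds both over all sets and over the hereditarily finite sets.*

## 3. The model

**Proposition.** *Let $B$ be an open saturated branch in which every term is a variable or belongs to $T$. Then $B$ has an HF model.*

**Proof.** Let $D$ be the finite set of all terms occurring in $B$, including subterms. Write $[\psi]$ for the statement that the formula $\psi$ belongs to $B$.

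Let $\sim$ be the least equivalence relation on $D$ such that $[s=t]$ implies $s\sim t$. For $s\sim s'$ and $t\sim t'$ we have

$$[s\in t]\text{ implies }[s'\in t'],\qquad [s\ne t]\text{ implies }[s'\ne t'].\tag{1}$$

Indeed, on an open branch the two sides of such a literal are different terms. So (Eq) lets us change one side at a time along a chain of equations.

**Step 1: definition.** Give the $\sim$-classes disjoint from $S$ pairwise distinct *tags*, which are natural numbers greater than $|D|+1$. We regard a number $k$ as the von Neumann ordinal, a hereditarily finite set with $k$ elements. Put $L(t)=\{k\}$ if the class of $t$ has tag $k$, and $L(t)=\emptyset$ if the class meets $S$. Define

$$\boxed{\,R(t)=\{R(s):[s\in t]\}\ \cup\ L(t)\,}\qquad(t\in D).\tag{2}$$

Since $B$ is finite and has no membership cycle, this recursion defines hereditarily finite sets. By (1), $s\sim t$ implies $R(s)=R(t)$. Each $R(t)$ has at most $|D|+1$ elements, so

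$$\text{no value of }R\text{ is a tag.}\tag{3}$$

**Step 2: every literal of $B$ is true when its sides are interpreted by $R$.** For $s\in t$ this is (2), and for $s=t$ it was just noted.

Call $(s,t)$ a *clash* if $[s\ne t]$ and $R(s)=R(t)$. We first observe:

$$\text{if }[u\notin t]\text{ and }R(u)\in R(t),\text{ then there is a clash }(v,u).\tag{4}$$

Indeed, by (2) and (3), $R(u)=R(v)$ for some $v$ with $[v\in t]$, and (Neq) gives $[v\ne u]$. So both kinds of negative literal are true provided there is no clash.

Suppose there is a clash, and choose one, $(s,t)$, with $R(s)$ of least rank. By (2) and (3), $R(s)=R(t)$ implies $L(s)=L(t)$. If this set contained a tag, we would have $s\sim t$. Then (1) would give $[t\ne t]$, contrary to openness.

Hence the classes of $s$ and $t$ both meet $S$. Passing to equivalent terms preserves the clash and its value, so we may assume $s,t\in S\subseteq A$. A fresh variable exists but (Wit) does not apply, so some term $u$ separates $s$ and $t$. The positive literal of the separating pair gives $R(u)\in R(s)=R(t)$. The negative literal then gives, by (4), a clash $(v,u)$. Its value $R(u)$ has smaller rank than $R(s)$, a contradiction.

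**Step 3: $R$ respects the set operations.** Let $t\in D$ be a non-variable term. Then $t\in S$, so $L(t)=\emptyset$. If $t$ is $a\cup b$, $a\cap b$ or $a\setminus b$, then also $a,b\in S$, so $L(a)=L(b)=\emptyset$.

- *Case $t=\emptyset$.* By openness no $s$ has $[s\in t]$. So $R(t)=\emptyset$.

- *Case $t=\{a\}$.* By (Sing) we have $[a\in t]$, and $[s\in t]$ implies $s\sim a$. So $R(t)=\{R(a)\}$.

- *Case $t=a\cup b$.* By (Un) and (Cut), $[s\in t]$ holds exactly when $[s\in a]$ or $[s\in b]$. So $R(t)=R(a)\cup R(b)$.

- *Case $t=a\cap b$ or $t=a\setminus b$.* Suppose $[s\in a]$. By (Cut), one of $s\in b$ and $s\notin b$ is in $B$, and by Step 2 only the true one can be. Thus $[s\in b]$ is equivalent to $R(s)\in R(b)$, and $[s\notin b]$ is equivalent to $R(s)\notin R(b)$. Now (Int) and (Diff) give, respectively,

$$R(a\cap b)=\{R(s):[s\in a],\ R(s)\in R(b)\}=R(a)\cap R(b),$$

$$R(a\setminus b)=\{R(s):[s\in a],\ R(s)\notin R(b)\}=R(a)\setminus R(b).$$

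**Step 4: all formulas.** Assign $R(x)$ to each variable $x\in D$, and $\emptyset$ to all other variables. By Step 3 and induction on terms, every $t\in D$ has value $R(t)$. By Step 2, all literals of $B$ are true.

For the other formulas, (P) and (Cut) give:

- $[p\wedge q]$ implies $[p]$ and $[q]$;
- $[p\vee q]$ implies $[p]$ or $[q]$;
- $[\neg(p\vee q)]$ implies $[\neg p]$ and $[\neg q]$;
- $[\neg(p\wedge q)]$ implies $[\neg p]$ or $[\neg q]$;
- $[\neg\neg p]$ implies $[p]$.

By induction on the number of connectives, every formula of $B$ is true. ∎

## 4. Proof of the theorem

**(a)** Let $W$ be the set of variables introduced by (Wit) in a derivation of $B$, and put $F^\pm=F\cup\{\neg p:p\in F\}$. Then

$$\text{every formula of }B\text{ is in }F^\pm\text{ or is a literal with both sides in }T\cup W.\tag{5}$$

This follows by induction on the derivation. Note that literals in $F^\pm$ have their sides in $T$. The main premise of a propositional rule or propositional cut is not a literal, so it lies in $F^\pm$, and then so do the conclusions. Every other rule adds only literals. Each side of these is a subterm of a side of a premise, a member of $T$, or the new witness. Since $T\cup W$ is closed under subterms, (5) is preserved.

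Once (Wit) has been applied to $s$ and $t$, they remain separated. So it is applied at most once for each unordered pair from $T$, where a term may be paired with itself. Hence

$$|T\cup W|\le n+\frac{n(n+1)}2=\frac{n(n+3)}2 .$$

There are four literals for each ordered pair of terms, so (5) gives $|B|\le 2f+n^2(n+3)^2$. Finally, $n+3\le4n$.

**(b)** Each recursive call is on a strictly larger derived branch, so (a) bounds the recursion depth. Each call makes at most two further calls.

**(c)** Suppose the result is *false*. Then the run reaches an open saturated derived branch $B'\supseteq B$. By (5) the Proposition applies to $B'$, and gives an HF model of $B$.

Suppose the result is *true*. Then the run builds a finite tableau from $B$ with all branches closed. A closed branch has no model; for a membership cycle this is the axiom of foundation. It therefore suffices to check that, whenever a rule is applied to a branch with a model, one of the resulting branches has a model.

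The conclusions of a linear rule are true whenever its premises are. In (Cut), one of $p$ and $\neg p$ is true. In (Wit), the values of $s$ and $t$ differ, so by extensionality some set belongs to exactly one of them. Assign this set to the fresh variable $x$. This satisfies one alternative and does not affect the old formulas. Hence $B$ has no model.

The last argument applies to any closed tableau. Conversely, if $\varphi$ has no HF model, then $\mathrm{Refute}(\{\varphi\})$ must return *true*, and so produces a closed tableau. This proves the final assertions. ∎

## 5. Urelements

In Stevens's type system [8, §8], a map $\Gamma$ from variables to natural numbers assigns *levels* to terms as follows.

- A variable $x$ has level $\Gamma(x)$, and $\emptyset_k$ has level $k+1$.
- If $a$ has level $l$, then $\{a\}$ has level $l+1$.
- If $a$ and $b$ have the same level $l\ne0$, then $a\cup b$, $a\cap b$ and $a\setminus b$ have level $l$.

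The map $\Gamma$ *types* $\varphi$ if, in each atom of $\varphi$, the two sides have levels $l,l$ (for $=$) or $l,l+1$ (for $\in$), for some $l$. A term is an *urelement* if it has level $0$ under some $\Gamma$ that types $\varphi$. The typed calculus forbids (Wit) when either side is an urelement. The semantics is unchanged.

**Corollary.** *All conclusions of the Theorem hold for the typed calculus.*

**Proof.** If $\Gamma$ types $\varphi$, then each term of $T$ has exactly one level under $\Gamma$. By the rules above, this level is positive for non-variable terms and for operands of Boolean operations. So $S$ contains no urelement. Apply the Theorem with $A=\{t\in T:t\text{ is not an urelement}\}$. ∎

## 6. Two remarks

**Deciding without type inference.** One may take $A=S$, which can be read directly from $\varphi$. The resulting decision procedure never applies (Wit) to an urelement, and it needs no algorithm to identify the urelements.

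For example, $x\in y\wedge x\in z\wedge y\ne z$ has $S=\emptyset$, so no witness is introduced. With three distinct tags $i,j,k$, equation (2) gives

$$R(x)=\{i\},\qquad R(y)=\{R(x),j\},\qquad R(z)=\{R(x),k\}.$$

Here tagged terms have members on the branch, which the earlier construction had to rule out for its specially valued terms.

**Why $S$ includes the operands.** The formula

$$x\setminus y=\emptyset\ \wedge\ y\setminus x=\emptyset\ \wedge\ x\ne y$$

is unsatisfiable. If (Wit) were restricted to non-variable terms, no membership literal and no further disequality could be derived from it, and its branch would stay open. So the operands of Boolean operations cannot in general be left out of $A$.

## References

[1] P. Aczel. *Non-Well-Founded Sets.* CSLI Lecture Notes 14, 1988.

[2] B. Beckert and U. Hartmer. A tableau calculus for quantifier-free set theoretic formulae. *TABLEAUX 1998*, LNCS 1397, Springer, 1998.

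[3] D. Cantone. A fast saturation strategy for set-theoretic tableaux. *TABLEAUX 1997*, LNCS 1227, Springer, 1997.

[4] D. Cantone, E. G. Omodeo and A. Policriti. The automation of syllogistic II: Optimization and complexity issues. *Journal of Automated Reasoning* 6 (1990), 173–187.

[5] D. Cantone, E. G. Omodeo and A. Policriti. *Set Theory for Computing.* Springer, 2001.

[6] D. Cantone and C. G. Zarba. A new fast tableau-based decision procedure for an unquantified fragment of set theory. *Automated Deduction in Classical and Non-Classical Logics*, LNCS 1761, Springer, 2000, 126–136.

[7] A. Ferro, E. G. Omodeo and J. T. Schwartz. Decision procedures for elementary sublanguages of set theory I: Multi-level syllogistic and some extensions. *Communications on Pure and Applied Mathematics* 33 (1980), 599–608.

[8] L. Stevens. Towards a verified tableau prover for a quantifier-free fragment of set theory. *CADE 29*, Springer, 2023, 491–508. arXiv:2209.14133.

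[9] L. Stevens. A verified decision procedure for a quantifier-free fragment of set theory. *Archive of Formal Proofs*, entry `MLSS_Decision_Proc`.
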